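# Leave-one-out cross-validation of penalized least squares under an arbitrary design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an oracle inequality for kernel ridge estimators and smoothing splines that are tuned by leave-one-out cross-validation and fitted on the whole sample. The loss is the squared $L^2$ distance for the law of the covariates, and nothing is assumed about this law. Among $M$ candidates, the selected estimator, once truncated, does as well as the best one up to a factor $1+a$ and a residue of order $\tau\log^2(Mn)/n$, where $\tau$ is computable from the design. We show that $\tau$ is bounded for univariate smoothing splines, for every design and every smoothing parameter, and for bounded kernels with a penalty of order at least $1/n$. Cross-validated splines therefore attain the minimax rate. For arbitrary kernels an oracle inequality still holds, but the price is necessarily polynomial in $M$. Generalized cross-validation behaves differently. For cubic splines with uniform design and Gaussian noise, on any grid that comes close to interpolation, its worst-case risk is at least of order $n^{-3/4}$, instead of $n^{-4/5}$.

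## 1. Introduction

### 1.1. Motivations

The smoothing parameter of a penalized empirical risk minimizer (PERM) is usually chosen by leave-one-out cross-validation (CV; Allen, 1974; Stone, 1974) or by generalized cross-validation (GCV; Craven and Wahba, 1979). The estimator is then fitted on all the data. Gaïffas and Lecué (2008) pointed out that no rates of convergence were available for these procedures in their setting, where the design is random and essentially arbitrary. They obtained adaptive rates by splitting the sample and aggregating, and their simulations found CV and GCV less stable than aggregation. This paper gives the missing theory for quadratic penalties.

Aggregation of functions that do not depend on the data is well understood. Its optimal rate is $(\log M)/n$ (Tsybakov, 2003), and exponential weights attain it in expectation for bounded responses (Høgsgaard, Rebeschini and Wegel, 2026). The difficulty with CV is that every observation is used both to fit and to validate. Earlier results are of four kinds.

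- For a fixed design and the empirical loss, Speckman (1985), Li (1986, 1987) and Andrews (1991) prove asymptotic optimality of GCV or CV under conditions on the hat matrices. Bellec (2018) and Bellec and Zhang (2021) give finite-sample results for other procedures in this setting.
- General oracle inequalities for cross-validation (van der Vaart, Dudoit and van der Laan, 2006; Lecué and Mitchell, 2012) have a residue inversely proportional to the size of the validation set, which here is one. Distribution-free results for leave-one-out are known for local averaging rules (Györfi et al., 2002, Chapter 8).
- Stability arguments (Bousquet and Elisseeff, 2002; Celisse and Guedj, 2016) apply to ridge regression, but give errors of order $n^{-1/2}$ at best. This exceeds the risks to be compared.
- Random matrix methods (Patil et al., 2021; Hastie et al., 2022; Misiakiewicz and Saeed, 2024) give precise results when the features have independent coordinates or satisfy concentration assumptions.

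To our knowledge, no oracle inequality with a fast residue was known for cross-validated kernel ridge regression or splines under an arbitrary random design. We prove one in Section 3, as a consequence of a deviation inequality for the leave-one-out error stated in Section 2. Section 4 gives adaptive rates and the negative result for GCV. Proofs are in Sections 5 and 6.

### 1.2. The model

Let $(X_i,Y_i)$, $1\le i\le n$, with $n\geq2$, be independent copies of $(X,Y)$, where
$$Y=f_0(X)+\varepsilon,\qquad \|f_0\|_\infty\le Q.$$
The covariate takes values in any measurable space, and its law $P_X$ is arbitrary. We write $\|f\|^2=\int f^2dP_X$, and $|\cdot|$ for the Euclidean norm. We denote by $T$ the truncation to $[-Q,Q]$.

**Assumption (S).** $E[e^{v\varepsilon}\mid X]\le e^{\sigma^2v^2/2}$ for all real $v$.

**Assumption (C).** For some $p\in(0,1]$ and all real $v$, $\;|E[e^{\mathrm iv\varepsilon}\mid X]|\le 1-p+p\,e^{-\sigma^2v^2/2}$.

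Assumption (C) is a quantitative form of Cramér's condition. It holds for Gaussian noise with conditional variance in $[\sigma_0^2,\sigma^2]$, with $p=\sigma_0^2/\sigma^2$. It also holds for any noise that is independent of $X$ and has a density. It excludes lattice noise. The procedures use neither $\sigma$ nor $p$.

Throughout, $a\in(0,1]$ is arbitrary. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $a,Q,\sigma,p$, and on the order of the spline when there is one. They do not depend on the kernels or on $P_X$.

## 2. Cross-validation of a PERM

### 2.1. Definition of the estimators

Let $K$ be a measurable positive semidefinite kernel, and let $|\cdot|_K$ be the norm of its reproducing kernel Hilbert space (RKHS).

**Definition 1.** The PERM $\hat f$ associated with $K$ minimizes $\sum_i(Y_i-f(X_i))^2+|f|_K^2$. The estimator $\hat f^{(i)}$ minimizes the same criterion with the $i$-th term removed. We set
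$$r_i=Y_i-\hat f^{(i)}(X_i),\qquad u_i=\hat f^{(i)}(X_i)-f_0(X_i),\qquad \mathrm{CV}=|r|^2/n,\qquad \hat L=|u|^2/n.$$

The smoothing parameter is absorbed in the kernel: the penalty $\nu|f|_k^2$ corresponds to $K=k/\nu$. The quantity $\hat L$ is the leave-one-out loss. Its expectation $R=E\hat L$ is the risk of the untruncated PERM based on $n-1$ observations.

### 2.2. Some definitions and useful tools

Let $\mathbf K=(K(X_i,X_k))_{i,k}$, $A=(\mathbf K+I)^{-1}$ and $D=\operatorname{diag}(A)$. The hat matrix is $H=I-A$. We use the classical identities
$$y^\top Ay=\min_f\Big\{\sum_i(y_i-f(X_i))^2+|f|_K^2\Big\},\qquad r=D^{-1}AY. \tag{2.1}$$
From now on $\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)$ and $\mathbf f_0=(f_0(X_i))_i$. Since $r=\varepsilon-u$,
$$u=W\varepsilon+b,\qquad W=I-D^{-1}A,\qquad b=-D^{-1}A\mathbf f_0. \tag{2.2}$$

Our bounds involve the correlation matrix of $A$, through
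$$\rho=D^{-1/2}AD^{-1/2},\qquad F^2=\sum_{i\ne k}\rho_{ik}^2,\qquad \tau=\lambda_{\max}(\rho).$$
These quantities depend only on the design, and $1\le\tau\le1+F$. The matrix $W$ has zero diagonal, and $W_{ik}=-\rho_{ik}(A_{kk}/A_{ii})^{1/2}$ for $i\ne k$.

Since $A\preceq I$ and $A_{ii}\ge1/(1+K(X_i,X_i))$, we have
$$\tau\le1+\max_iK(X_i,X_i). \tag{2.3}$$
If all the $A_{ii}$ are at least $1/2$, then $\|W\|_{\rm F}^2\le4\operatorname{tr}H$ and $|b|^2\le4\mathbf f_0^\top A\mathbf f_0$, where $\|\cdot\|_{\rm F}$ is the Frobenius norm. In this case (2.1) gives
$$E\big[|u|^2\mid X_1,\dots,X_n\big]\le4\sigma^2\operatorname{tr}H+4|f_0|_K^2. \tag{2.4}$$

### 2.3. About the leave-one-out error

**Theorem 1.** *Assume (S). For every kernel and every $t\ge1$, with probability at least $1-Cn^{3/2}e^{-t}$,*
$$n\|T\hat f-f_0\|^2\le(1+a)|u|^2+Ct(1+F), \tag{2.5}$$
$$|\langle\varepsilon,u\rangle|\le a|u|^2+Ct(1+F). \tag{2.6}$$

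No stability is assumed, and a single observation may move the predictions by an arbitrary amount. What replaces stability is the identity $W_{ik}W_{ki}=\rho_{ik}^2$. It shows that large influences go in one direction only, from points where the fit is well determined to points where it is poorly determined. Ordering the points accordingly produces a martingale.

## 3. Selection over a finite set of PERM

Let $K_1,\dots,K_M$ be deterministic kernels. We add a subscript $j$ to the quantities associated with $K_j$. The cross-validated estimator is
$$\bar f=T\hat f_{\hat\jmath},\qquad \hat\jmath\in\operatorname*{argmin}_j\mathrm{CV}_j .$$
The criterion is the usual one. Truncation is applied only to the final estimator.

### 3.1. Oracle inequality

**Theorem 2.** *Assume (S) and (C). For every $x>0$, with probability at least $1-e^{-x}$,*
$$\|\bar f-f_0\|^2\le\min_j\Big\{(1+a)\hat L_j+C(\tau_j+\tau_{\hat\jmath})\frac{(x+\log(Mn))^2}{n}\Big\}.$$
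*In particular, if $\max_j\tau_j\le\bar\tau$ almost surely, then*
$$E\|\bar f-f_0\|^2\le(1+a)\min_jR_j+C\bar\tau\,\frac{\log^2(Mn)}{n}. \tag{3.1}$$

When $\bar\tau$ is bounded, the ratio of the risk of $\bar f$ to $\min_jR_j$ is therefore at most $1+o(1)$ as soon as $\min_j R_j\gg\log^2(Mn)/n$. Grids of any polynomial size are allowed. We do not know whether the square on the logarithm is needed.

### 3.2. Arbitrary kernels

The index $\tau$ can be removed, at a price that cannot be logarithmic in $M$.

**Theorem 3.** *(i) Assume (S) and (C). For any kernels and any $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$\|\bar f-f_0\|^2\le(1+a)\min_j\hat L_j+C\,\frac{M^2\log^2(Mn/\delta)}{\delta^2\,n}.$$

*(ii) Let $f_0=0$, and let the noise be $N(0,\sigma^2)$ and independent of $X$. For $n$ large enough and $2\le M\le n$, there are a design and $M$ kernels with $\min_jR_j=0$ such that $\|\bar f-f_0\|^2\ge c$ with probability at least $cM/n$.*

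Suppose that $\min_jR_j\gg M^2\log^2(Mn)/n$. Then part (i) gives events $\mathcal E_n$ of probability tending to one such that
$$E\big[\|\bar f-f_0\|^2\mathbf 1_{\mathcal E_n}\big]\le(1+o(1))\min_jR_j.$$
This requires no condition on the design, the kernels or the size of the penalties. Part (ii) shows that CV can be inconsistent when $M=n$, a size for which hold-out selection has a residue of order $(\log n)/n$. We do not determine the exact power of $M$.

## 4. Examples of adaptive results

### 4.1. Reproducing kernel Hilbert spaces

Take $K_j=k_j/\nu_j$ with $\nu_j\ge\sup_xk_j(x,x)$, each RKHS being separable. For the normalized empirical risk, this is a penalty of order at least $1/n$. Let $(\mu_{j,l})_l$ be the eigenvalues of $k_j$ in $L^2(P_X)$.

**Corollary 1.** *Assume (S) and (C). Then (3.1) holds with $\bar\tau=2$, and*
$$E\|\bar f-f_0\|^2\le\frac Cn\min_j\Big\{\nu_j|f_0|_{k_j}^2+\sum_l\frac{n\mu_{j,l}}{n\mu_{j,l}+\nu_j}\Big\}+C\frac{\log^2(Mn)}n .$$

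This follows from (2.3), (2.4) and the concavity of $\operatorname{tr}H$ as a function of the empirical covariance operator.

Suppose that $f_0$ belongs to the RKHS of one of the kernels, that its eigenvalues are $O(l^{-\beta})$ with $\beta>1$, and that the grid contains a value of order $n^{1/(1+\beta)}$ for this kernel. For $M$ polynomial in $n$, CV then attains the rate $n^{-\beta/(1+\beta)}$. It thus adapts to the kernel and to the penalty without a split of the sample.

### 4.2. Smoothing splines

Let $X\in[0,1]$, let $s\ge1$ be an integer, and let $\omega\ge0$. Consider the penalty $\nu J(f)$, where
$$J(f)=\int_0^1(f^{(s)})^2+\omega\int_0^1f^2 .$$
The case $\omega=0$ is the classical smoothing spline. The parameter $\nu$ ranges over any grid of $M$ positive numbers, which may come arbitrarily close to interpolation.

**Theorem 4.** *Assume (S) and (C).*

*(i) For every $P_X$ and every $x>0$, with probability at least $1-e^{-x}$,*
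$$\|\bar f-f_0\|^2\le(1+a)\min_\nu\hat L_\nu+C\frac{(x+\log(Mn))^2}{n}.$$
*When $\omega=0$, the inequality is asserted for samples with at least $s+1$ distinct points.*

*(ii) Suppose that $J(f_0)\le J_0$, that $M\le n^{\kappa}$, and that the grid meets $[n^{1/(2s+1)},2n^{1/(2s+1)}]$. Then*
$$E\|\bar f-f_0\|^2\le C'n^{-2s/(2s+1)}.$$
*For $\omega=1$ this holds uniformly over all designs, with $C'$ depending on $Q,\sigma,p,s,J_0,\kappa$. For $\omega=0$ it holds for every $P_X$ whose support has at least $s+1$ points, and $C'$ also depends on $P_X$.*

The rate in (ii) is the minimax rate over Sobolev balls. The proof shows that $\tau$ is bounded for every configuration of points and every $\nu$, even though leverages may be arbitrarily close to one.

### 4.3. Suboptimality of generalized cross-validation

The GCV criterion is $n|AY|^2/(\operatorname{tr}A)^2$. Let $\bar f_{\rm GCV}$ be the truncated spline that minimizes it over the grid.

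**Theorem 5.** *Take $s=2$, $\omega=0$ and $f_0=0$. Let $X$ be uniform on $[0,1]$, with independent $N(0,\sigma^2)$ noise. If the grid contains a value $\nu_0\le n^{-6}$, then for $n$ large enough*
$$E\|\bar f_{\rm GCV}-f_0\|^2\ge c\,n^{-3/4}.$$

On a geometric grid from $n^{-6}$ to $n$, CV thus has risk $O(n^{-4/5})$ and GCV does not. The failure comes from a rare event, so it is compatible with optimality in probability. Wahba and Wang (1995) studied the probability that GCV chooses interpolation. With a random design, one unusually close pair of points makes this probability large enough to change the rate.

## 5. Proofs of the main results

Facts (A1)–(A5) are stated in the appendix.

### Proof of Theorem 1

We start with (2.5). By rescaling $a$, it suffices to prove it for $a\le1/4$ and with the factor $1+C_0a$, where $C_0$ is absolute. The main step is the following lemma, proved in Section 6.

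**Lemma 1.** *Assume (S) and $a\le1/4$. Fix a set $B$ of $m\ge2$ indices, and enlarge the probability space by independent uniform variables. Outside an event of probability at most $C\sqrt n\,e^{-t}$, the condition $\|\rho_{BB}-I\|_{\rm F}\le a$ implies*
$$\sqrt m\,\|T\hat f-f_0\|\le(1+20a)|u_B|+C\sqrt t .$$

We now use a symmetrization argument. For each $2\le m\le n$, draw a uniform set $B_m$ of $m$ indices, independently of the data. Let $\mathcal B$ be the union over $m$ of the corresponding exceptional events. Then $P(\mathcal B)\le Cn^{3/2}e^{-t}$.

Fix the data, and put $m=\lfloor a^{3/2}n/(2+2F)\rfloor$. If $m<2$, then $n\le C(1+F)$, and (2.5) holds because the loss is at most $4Q^2$. Otherwise $n/m\le C(1+F)$. For $B=B_m$, Markov's inequality gives
$$P_B\Big(|u_B|^2\le(1+a)\frac mn|u|^2\Big)\ge\frac a2,\qquad P_B\big(\|\rho_{BB}-I\|_{\rm F}>a\big)\le\frac{m^2F^2}{n^2a^2}\le\frac a4 .$$
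So with conditional probability at least $a/4$, both $|u_B|^2\le(1+a)(m/n)|u|^2$ and $\|\rho_{BB}-I\|_{\rm F}\le a$ hold. If in addition $\mathcal B$ does not occur, Lemma 1 gives
$$n\|T\hat f-f_0\|^2\le(1+C_0a)|u|^2+Ct\,n/m,$$
which is (2.5). Hence, for any data violating (2.5), the conditional probability of $\mathcal B$ is at least $a/4$. Such data have probability at most $4P(\mathcal B)/a$.

For (2.6), condition on the design and order the indices so that $A_{11}\ge\dots\ge A_{nn}$. Let $W^+$ and $W^-$ be the strictly upper and lower triangular parts of $W$. For $k>i$ we have $|W_{ik}|\le|\rho_{ik}|$, so $\|W^+\|_{\rm F}\le F$.

Write $u=\xi+\zeta$, with $\xi=W^-\varepsilon+b$ and $\zeta=W^+\varepsilon$. The sequence $\xi$ is predictable for increasing indices, and $\zeta$ is predictable for decreasing indices. By (S), for any $\theta>0$,
$$E\exp\big(\pm\theta\langle\varepsilon,\xi\rangle-\sigma^2\theta^2|\xi|^2/2\big)\le1,$$
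and the same holds for $\zeta$. Together with (A1), this gives, outside probability $6e^{-t}$,
$$|\langle\varepsilon,u\rangle|\le\frac{\sigma^2\theta}2(|\xi|^2+|\zeta|^2)+\frac{2t}\theta,\qquad|\zeta|^2\le4\sigma^2tF^2 .$$
Use $|\xi|^2\le2|u|^2+2|\zeta|^2$ and take $\sigma^2\theta=\min\{a,1/(1+F)\}$. This proves (2.6). ∎

### Proof of Theorem 2

The next lemma shows that a large value of $F$ forces a large leave-one-out loss.

**Lemma 2.** *Assume (C), and condition on the design.*

*(i) With probability at least $1-e^{-t}$, $\;F^2\le C(|u|^2+t\tau^2)$.*

*(ii) With probability at least $1-\delta$, $\;F\le C(1+|u|)/\delta$.*

Apply Theorem 1 and Lemma 2(i) to every kernel, with $a'=a/20$ in place of $a$ and $t=x+C\log(Mn)$. Young's inequality gives $Ct(1+F_j)\le a'|u_j|^2+C't^2\tau_j$. Hence, with probability at least $1-e^{-x}$, for all $j$,
$$n\|T\hat f_j-f_0\|^2\le(1+2a')|u_j|^2+Ct^2\tau_j,\qquad|\langle\varepsilon,u_j\rangle|\le2a'|u_j|^2+Ct^2\tau_j. \tag{5.1}$$
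We have $n\,\mathrm{CV}_j=|\varepsilon|^2-2\langle\varepsilon,u_j\rangle+|u_j|^2$. The inequality $\mathrm{CV}_{\hat\jmath}\le\mathrm{CV}_j$ therefore gives
$$(1-4a')|u_{\hat\jmath}|^2\le(1+4a')|u_j|^2+Ct^2(\tau_j+\tau_{\hat\jmath}).$$
Since $(1+2a')(1+4a')/(1-4a')\le1+a$, the first statement follows. For (3.1), take $x=\log n$ and bound the loss by $4Q^2$ on the exceptional event. ∎

### Proof of Theorem 3

*(i)* Repeat the preceding proof with $t=C\log(Mn/\delta)$, using Lemma 2(ii) at level $\delta/(2M)$. Then (5.1) holds with $(M/\delta)^2$ in place of $\tau_j$, and the conclusion follows in the same way.

*(ii)* Let $X$ consist of $M-1$ independent standard Gaussian vectors $X^{[j]}$ of $\mathbb R^{n-1}$. Put $K_j(x,x')=\langle x^{[j]},x'^{[j]}\rangle/\nu$ for $j<M$, and $K_M=0$. Then $R_M=0$.

Fix $j<M$. As $\nu\to0$, the matrix $A_j$ converges to the projection on a uniformly distributed line. These lines are independent of each other and of $Y$. If a standard Gaussian vector $g$ spans the line, then $r_i\to\langle g,Y\rangle/g_i$.

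Fix $Y$ with $\max_iY_i^2\le|Y|^2/2$. Write $g=g'+zY/|Y|$, where $z$ is standard normal and independent of $g'$. Each $g_i'$ is centered Gaussian with variance in $[1/2,1]$. A union bound and Markov's inequality show that, with probability at least $1/2$,
$$\min_i|g_i'|\ge\frac1{10n}\qquad\text{and}\qquad\sum_i(g_i')^{-2}\le40n^2 .$$
If also $|z|\le1/(30n)$, then $|g_i|\ge\frac23|g_i'|$, and the limit of $|r|^2$ is $|Y|^2z^2\sum_i g_i^{-2}\le|Y|^2/10$. This event has probability at least $c/n$, independently for each $j$ given $Y$. The condition on $Y$ fails with exponentially small probability. So for a sufficiently small deterministic $\nu$,
$$P\big(\min_j|r_j|\le|Y|/2\big)\ge cM/n .$$

Outside an exponentially small event, $|Y|^2\ge n\sigma^2/2$ and all the $M-1$ design matrices have operator norm at most $3\sqrt n$. The residual vector of a PERM is $Dr$, whose norm is at most $|r|$. On the event above, the selected fit therefore has norm at least $|Y|/2$. It is then a linear function whose coefficient vector has norm at least $\sigma/9$. Its value at a new point is centered Gaussian with standard deviation at least $\sigma/9$, so $\|\bar f\|^2\ge c$. ∎

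### Proof of Theorem 4

**Lemma 3.** *For the penalty $\nu J$ with $\nu,\omega>0$, and for any points of $[0,1]$, we have $\tau\le C_s$, where $C_s$ depends only on $s$.*

For $\omega>0$, part (i) follows from Lemma 3 and Theorem 2.

For $\omega=0$, apply (5.1) with $\tau_j\le C_s$ along the sequence $\omega=1/k$. With probability at least $1-e^{-x}$, it holds for infinitely many $k$. If the sample has $s+1$ distinct points, the full and leave-one-out fits converge uniformly to those for $\omega=0$. So (5.1) holds in the limit, and we conclude as before. Relations (2.1) and (2.4) also pass to the limit.

For (ii), take $\nu$ in the stated interval. The nonzero eigenvalues of $H$ are those of the form $\sum_i f(X_i)^2$ relative to $\sum_i f(X_i)^2+\nu J(f)$. Moreover,
$$H_{ii}=\sup_f\frac{f(X_i)^2}{\sum_kf(X_k)^2+\nu J(f)} .$$

*Leverages.* For $\omega=1$, the Sobolev embedding gives $\|f\|_\infty^2\le CJ(f)$. For $\omega=0$, fix $s+1$ disjoint closed intervals of positive $P_X$-measure. Outside an exponentially small event, each of them contains a fixed fraction of the sample. Interpolating $f$ in $s$ of these intervals, at the sample points where $|f|$ is smallest, gives
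$$\|f\|_\infty^2\le C'\Big(\frac1n\sum_if(X_i)^2+J(f)\Big).$$
In both cases $H_{ii}\le1/2$ for $n$ large, so (2.4) applies.

*Trace.* We use the argument of Birman and Solomjak (1967). For $k\ge1$, place knots at the multiples of $1/k$ in $[0,1)$ and at every $\lceil n/k\rceil$-th order statistic. There are at most $2k$ knots. Suppose that $f$ and its first $s-1$ derivatives vanish at the knots. Taylor's formula on each cell gives $\sum_if(X_i)^2\le nk^{-2s}J(f)$. Hence $H$ has at most $2sk$ eigenvalues above $nk^{-2s}/\nu$, and
$$\operatorname{tr}H\le C\big(1+(n/\nu)^{1/(2s)}\big).$$

By (2.4), the conditional expectation of $\hat L_\nu$ is at most $C'n^{-2s/(2s+1)}$. Apply (i) with $x=\log n$, and bound the loss by $4Q^2$ on the exceptional events. ∎

### Proof of Theorem 5

Order the design points. Write the spacings as $h_i=E_i/S$, $0\le i\le n$, where the $E_i$ are independent standard exponential variables and $S=\sum_iE_i$. Outside an exponentially small event, $n/2\le S\le2n$.

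We have $A=\nu\Omega(I+\nu\Omega)^{-1}$, where $\Omega$ is the matrix in (A4). Let $\mu_1\ge\mu_2\ge\dots$ be the eigenvalues of $\Omega$. By (A4),
$$y^\top\Omega y\le12S^3\sum_{i=1}^{n-1}\beta_i(y_{i+1}-y_i)^2,\qquad\beta_i=\frac1{E_i^2}\Big(\frac1{E_{i-1}+E_i}+\frac1{E_i+E_{i+1}}\Big). \tag{5.2}$$

*A close pair.* Fix a small constant $\eta>0$. For $2\le k\le n-2$, let $\mathcal D_k$ be the event
$$\tfrac12\eta n^{-5/4}\le E_k\le\eta n^{-5/4},\qquad E_{k-1},E_{k+1}\in[1,2],\qquad\sum_{i\ne k}\beta_i\le C_1n^2 .$$
Condition on values of $E_{k-1},E_k,E_{k+1}$ in these ranges. For $i\ne k$ we have $P(\beta_i>z)\le Cz^{-1/2}$, because $E[E_0^{-1/2}]<\infty$. Markov's inequality applied to $\sum_{i\ne k}\min(\beta_i,C_1n^2)$ shows that the last condition holds with probability at least $1/2$, for a large absolute $C_1$.

Hence $P(\mathcal D_k)\ge c\eta n^{-5/4}$. For $n$ large these events are disjoint, since $\beta_k>C_1n^2$ on $\mathcal D_k$. Their union has probability at least $c\eta n^{-1/4}$.

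On $\mathcal D_k\cap\{n/2\le S\le2n\}$, we claim that
$$c\eta^{-2}n^{11/2}\le\mu_1\le C\eta^{-2}n^{11/2},\qquad\sum_{l\ge2}\mu_l\le Cn^5 .$$
The lower bound follows from $\mu_1\ge\Omega_{kk}$ and (A4). The upper bounds follow from (5.2), in which the $k$-th term has rank one.

*A small criterion.* For $n$ large, $\nu_0\mu_1\le1$. Let $Z_l$ be the coordinates of $Y$ in an eigenbasis of $\Omega$. Given the design, they are independent $N(0,\sigma^2)$, and
$$\mathrm{GCV}(\nu_0)\le4nZ_1^2+4n\sum_{l\ge2}(\mu_l/\mu_1)^2Z_l^2 .$$
The first term is at most $\sigma^2/128$ with probability at least $cn^{-1/2}$. The second is independent of it and has mean at most $C\eta^4\sigma^2$. For $\eta$ small enough, we obtain
$$P\big(\mathrm{GCV}(\nu_0)\le\sigma^2/64\big)\ge cn^{-3/4}.$$

*A large loss.* Since $\operatorname{tr}A\le n$, on this event the selected spline $\hat f$ has residual sum of squares at most $n\sigma^2/64$. So at most $n/16$ residuals exceed $\sigma/2$ in absolute value.

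Outside an exponentially small event, at least $n/8$ indices $i<n$ satisfy $|Y_i|\ge\sigma$ and $h_i\ge1/(4n)$. There are thus at least $n/16$ intervals of length at least $1/(4n)$ on which $\hat f$ is a cubic polynomial, with $|\hat f|\ge\sigma/2$ at an endpoint. By (A5), $|\hat f|\ge c\sigma$ on half of each of them. Therefore $\|T\hat f\|^2\ge c$ with probability at least $cn^{-3/4}$. ∎

## 6. Proofs of the lemmas

### Proof of Lemma 1

For a set $S$ of indices, let $\hat f^S$ be the PERM fitted on $S$, and put
$$K^S(x,x')=K(x,x')-K(x,X_S)(\mathbf K_{SS}+I)^{-1}K(X_S,x').$$
Let $\alpha=AY$, so that $\alpha_k=Y_k-\hat f(X_k)=A_{kk}r_k$. Block elimination gives
$$\hat f(x)=\hat f^S(x)+\sum_{k\notin S}K^S(x,X_k)\,\alpha_k, \tag{6.1}$$
as well as $(A_{BB})^{-1}=I+(K^{B^c}(X_k,X_l))_{k,l\in B}$.

We work conditionally on the observations outside $B$. Define
$$\gamma(x)=1+K^{B^c}(x,x),\qquad\varphi_k(x)=\frac{K^{B^c}(x,X_k)}{\sqrt{\gamma(x)\gamma(X_k)}},\qquad\varphi(x)=(\varphi_k(x))_{k\in B}.$$
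Let $G$ be the correlation matrix of $(A_{BB})^{-1}$, so that $G_{ik}=\varphi_k(X_i)$ for $i\ne k$. Put $\pi_k=(G^{-1})_{kk}=\gamma(X_k)A_{kk}$.

Suppose that $\|\rho_{BB}-I\|_{\rm F}\le a$. This condition depends only on the design, and it is in force in Steps 1–3. The matrix $G$ is also the correlation matrix of $\rho_{BB}^{-1}$, whose diagonal entries are the $\pi_k\ge1$. Hence
$$\|G-I\|_{\rm F}\le\frac{4a}3\le\frac13,\qquad\pi_k\le\frac43 . \tag{6.2}$$
In particular, the inverse of any principal submatrix of $G$ has norm at most $3/2$.

**Step 1. An ordered predictor.** Attach an independent uniform mark to each point. Write $z=(x,v)$ for a marked point, $\tilde P$ for its law, and $z_k$ for the marked points of $B$. Put
$$U(z)=P_X(\gamma<\gamma(x))+v\,P_X(\gamma=\gamma(x)).$$
Under $\tilde P$ the variable $U$ is uniform, and $U(z)<U(z')$ implies $\gamma(x)\le\gamma(x')$. Define
$$B(z)=\{k\in B:U(z_k)<U(z)\},\qquad\tilde f(z)=\hat f^{B^c\cup B(z)}(x).$$
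By (6.1), we have $\hat f(x)-\tilde f(z)=\langle w(z),r_B\rangle$ for $\tilde P$-almost every $z$. Here $w_k(z)=0$ for $k\in B(z)$, and otherwise
$$w_k(z)=\pi_k\sqrt{\frac{\gamma(x)}{\gamma(X_k)}}\,\Big(\varphi_k(x)-\varphi_{B(z)}(x)^\top G_{B(z)B(z)}^{-1}G_{B(z)k}\Big).$$
The square root is at most one, by the choice of the order. So (6.2) gives
$$|w(z)|\le2|\varphi(x)|. \tag{6.3}$$
The weights depend only on the design and the marks.

**Step 2. The predictor at the points of $B$.** For $i\in B$, apply (6.1) at $x=X_i$ with $S=B^c\cup B(z_i)$, and add $Y_i-\hat f(X_i)=\alpha_i$. This gives
$$Y_i-\tilde f(z_i)=r_i+(Nr_B)_i,$$
where $N$ is the following matrix. Its off-diagonal entries are $N_{ik}=w_k(z_i)$. As in (6.3), those of row $i$ have norm at most $2g_i$, where $g_i^2=\sum_{k\ne i}G_{ik}^2$.

For the diagonal, let $q_i(S')=G_{iS'}G_{S'S'}^{-1}G_{S'i}$, which increases with the set $S'$. Since $1/\pi_i=1-q_i(B\setminus\{i\})$,
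$$N_{ii}=\pi_i\big(1-q_i(B(z_i))\big)-1=\pi_i\big(q_i(B\setminus\{i\})-q_i(B(z_i))\big)\in[0,2g_i^2].$$
As $g_i\le1/3$, we get $\|N\|_{\rm F}\le\sqrt5\,\|G-I\|_{\rm F}\le3a$.

Since $r=\varepsilon-u$, the vector $e=(\tilde f(z_i)-f_0(X_i))_{i\in B}$ equals $u_B+Nu_B-N\varepsilon_B$. By (A1), outside probability $2e^{-t}$,
$$|e|\le(1+3a)|u_B|+6a\sigma\sqrt t. \tag{6.4}$$

**Step 3. The predictor at a new point.** Put $\eta=a^2/t$. Split $B$ into two parts $B_1,B_2$, each of size at least $m/3$. Let $\psi(x)=\min(|\varphi_{B_1}(x)|^2,\eta)$. Given the points of $B_1$, those of $B_2$ are independent with law $P_X$. Since $e^{-y}\le1-y/2$ on $[0,1]$,
$$E\exp\Big(-\frac1\eta\sum_{i\in B_2}\psi(X_i)\Big)\le\exp\Big(-\frac{|B_2|}{2\eta}\int\psi\,dP_X\Big).$$
Apply Markov's inequality, exchange the roles of the two parts, and add the two bounds. Outside probability $2e^{-t}$,
$$m\int\min(|\varphi|^2,\eta)\,dP_X\le6\big(\|G-I\|_{\rm F}^2+2a^2\big)\le23a^2 .$$

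Let $\mathcal N=\{z:|\varphi(x)|^2\le\eta\}$. Then $m\tilde P(\mathcal N^c)\le23t$, and (6.3) gives $m\int_{\mathcal N}|w|^2d\tilde P\le92a^2$. On $\mathcal N^c$ we use $|T\hat f-T\tilde f|\le2Q$. On $\mathcal N$ we write
$$\hat f-\tilde f=\langle w,\varepsilon_B\rangle-\langle w,u_B\rangle,$$
and bound the first term by (A1) and the second by the Cauchy–Schwarz inequality. Outside a further probability $2e^{-t}$,
$$m\int(T\hat f-T\tilde f)^2d\tilde P\le184a^2|u_B|^2+Ct. \tag{6.5}$$

**Step 4. A martingale bound.** Let $\ell(z)=(T\tilde f(z)-f_0(x))^2\in[0,4Q^2]$. Replace for a moment the $m$ marked observations by a Poisson process with mean size $m$, and regard $U$ as time. Then $\ell$ is predictable, because $\tilde f(z)$ uses only the points that precede $z$.

Apply (A2) with $\theta=a/(4Q^2)$, noting that $1-e^{-\theta\ell}\ge\theta\ell/(1+a)$. Outside probability $e^{-t}$,
$$m\int\ell\,d\tilde P\le(1+a)\Big(\sum_{i}\ell(z_i)+\frac{4Q^2t}a\Big). \tag{6.6}$$
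The Poisson process has exactly $m$ points with probability at least $1/(3\sqrt m)$, and it is then distributed as the original sample. So (6.6) holds for the original sample outside probability $3\sqrt m\,e^{-t}$.

Finally, $\sum_i\ell(z_i)\le|e|^2$. The triangle inequality in $L^2(\tilde P)$, with (6.4), (6.5) and (6.6), gives
$$\sqrt m\,\|T\hat f-f_0\|\le\big(\sqrt{1+a}\,(1+3a)+14a\big)|u_B|+C\sqrt t .$$
The coefficient of $|u_B|$ is at most $1+20a$. ∎

### Proof of Lemma 2

Let $S$ be a random set containing each index independently with probability $p$. Put $F_S=\|\rho_{SS}-I\|_{\rm F}$. Let $g$ be a standard Gaussian vector, and let $v>0$. We write $\exp(-|u|^2/(2\sigma^2v^2))=E_g\exp(\mathrm i\langle g,u\rangle/(\sigma v))$. By (2.2) and (C),
$$Ee^{-|u|^2/(2\sigma^2v^2)}\le E_g\prod_k\Big(1-p+p\,e^{-(W^\top g)_k^2/(2v^2)}\Big)=E_S\det\big(I+v^{-2}W_{\cdot S}^\top W_{\cdot S}\big)^{-1/2}.$$
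We have $W_{\cdot S}^\top W_{\cdot S}\succeq W_{SS}^\top W_{SS}$. The matrix $W_{SS}$ is similar to $I-\rho_{SS}$, so its eigenvalues $\lambda_k$ lie in $[-\tau,\tau]$ and satisfy $\sum_k\lambda_k^2=F_S^2$. By (A3),
$$Ee^{-|u|^2/(2\sigma^2v^2)}\le E_S\prod_k(1+\lambda_k^2/v^2)^{-1/2}. \tag{6.7}$$

Next, we show that
$$E_Se^{-\theta F_S^2}\le e^{-\theta p^2F^2/16}\qquad\text{for }0<\theta\le1/\tau. \tag{6.8}$$
Choose a partition of the indices into $I_1,I_2$ with $\sum_{i\in I_1,k\in I_2}\rho_{ik}^2\ge F^2/4$; a random partition achieves this on average. Keep only these terms in $F_S^2$. Each row satisfies $\sum_k\rho_{ik}^2=(\rho^2)_{ii}\le\tau$. For a Bernoulli variable $\chi$ with mean $p$ and $y\in[0,1]$, we have $Ee^{-y\chi}\le e^{-py/2}$. Applying this first to the indices in $I_2$, then to those in $I_1$, proves (6.8).

For (i), take $v=\tau$. The product in (6.7) is at most $\exp(-F_S^2/(4\tau^2))$, so
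$$Ee^{-|u|^2/(2\sigma^2\tau^2)}\le e^{-p^2F^2/(64\tau^2)}.$$
Markov's inequality gives the result.

For (ii), we may assume $F\ge1$, so that $\tau\le2F$. By (6.8) with $\theta=1/\tau$, we have $F_S^2\ge p^2F^2/32$ outside probability $e^{-p^2F/64}$. The product in (6.7) is at most $(1+F_S^2/v^2)^{-1/2}$. Hence
$$P(|u|\le\sigma v)\le C_1(v+1)/F$$
for a constant $C_1$. If $F\le2C_1/\delta$, there is nothing to prove. Otherwise take $v=\delta F/(2C_1)$. ∎

### Proof of Lemma 3

We must show that $A\preceq C\operatorname{diag}(A)$. The argument localizes the cardinal functions, in the spirit of the mesh-independent estimates of de Boor (1975). Constants depend only on $s$.

Write $\mathcal E_y(f)=\sum_i(y_i-f(X_i))^2+\nu J(f)$. Let $f_i$ minimize $\mathcal E_{e_i}$, where $e_i$ is the $i$-th basis vector. By (2.1), $\mathcal E_{e_i}(f_i)=A_{ii}$.

Put $\eta=1/(2s+2)$, and call $i$ *isolated* if $A_{ii}\le\eta^2$. In that case
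$$|1-f_i(X_i)|\le\eta,\qquad|f_i(X_k)|\le\eta\ \ (k\ne i),\qquad\nu\int(f_i^{(s)})^2\le1 .$$
In particular, isolated points are distinct.

*A cutoff inequality.* Let $z_0<\dots<z_s$ be isolated points, and let $I=[z_0,z_s]$ have length $h$. Put $q_k=1/\prod_{l\ne k}(z_k-z_l)$. Choose $k$ maximizing $|q_k|$, and let $f$ be the function $f_i$ attached to $z_k$. Its divided difference $\sum_lq_lf(z_l)$ has absolute value at least $|q_k|/2$. So (A5) gives
$$\max_kq_k^2\le C/(\nu h).$$

Now let $f$ be any function with $J(f)<\infty$. Let $P$ be its interpolating polynomial of degree $s-1$ at $z_0,\dots,z_{s-1}$. For $0\le l<s$, Rolle's theorem gives
$$\sup_I|(f-P)^{(l)}|\le h^{s-l-1/2}\|f^{(s)}\|_{L^2(I)} .$$
On $I$, the $l$-th derivative of the $k$-th Lagrange polynomial is bounded by $Ch^{s-l}|q_k|$. Therefore
$$\nu\sup_I|f^{(l)}|^2\le Ch^{2(s-l)-1}\Big(\nu\int_I(f^{(s)})^2+\sum_kf(z_k)^2\Big).$$
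Let $\chi$ be a smooth function passing from $0$ to $1$, or from $1$ to $0$, across $I$, with $0\le\chi\le1$ and $|\chi^{(l)}|\le Ch^{-l}$ for $l\le s$. Leibniz's rule yields
$$\nu\int_I\big((\chi f)^{(s)}\big)^2\le C\Big(\nu\int_I(f^{(s)})^2+\sum_kf(z_k)^2\Big). \tag{6.9}$$

*Localization.* For an isolated index $i$, let $\chi_i$ equal one near $X_i$. On each side of $X_i$, let it decrease to zero across the next $s+1$ isolated points. If there are fewer on one side, let $\chi_i$ equal one up to the boundary on that side.

By (6.9) and $|\chi_if_i|\le|f_i|$, we have $\mathcal E_{e_i}(\chi_if_i)\le CA_{ii}$. Every point of $[0,1]$ lies in at most $C$ of the supports of the $\chi_i$. So, for $y$ supported on the isolated indices,
$$y^\top Ay\le\mathcal E_y\Big(\sum_iy_i\chi_if_i\Big)\le C\sum_iy_i^2\,\mathcal E_{e_i}(\chi_if_i)\le C\sum_iy_i^2A_{ii}.$$
For $y$ supported on the other indices, $y^\top Ay\le|y|^2\le\eta^{-2}\sum_iy_i^2A_{ii}$. Splitting a general $y$ into these two parts completes the proof. ∎

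## Appendix A. Some classical tools

**(A1)** Assume (S). Let the vectors $w(z)$ and the measure $\mu$ be fixed given the design. With probability at least $1-\sqrt2e^{-t}$,
$$\int\langle w,\varepsilon\rangle^2d\mu\le4\sigma^2t\int|w|^2d\mu .$$
This follows from $E\exp(\langle w,\varepsilon\rangle^2/(4\sigma^2|w|^2))\le\sqrt2$ and Jensen's inequality.

**(A2)** (Brémaud, 1981.) Consider a marked Poisson process with points $z_i$ and finite intensity measure $\mu$, whose time marginal has no atoms. For a bounded predictable $\ell\ge0$ and $\theta>0$,
$$E\exp\Big(-\theta\sum_i\ell(z_i)+\int(1-e^{-\theta\ell})\,d\mu\Big)\le1 .$$

**(A3)** (Weyl, 1949.) A real square matrix $V$ with eigenvalues $\lambda_k$ satisfies $\det(I+V^\top V)\ge\prod_k(1+|\lambda_k|^2)$.

**(A4)** For $x_1<\dots<x_n$, put $h_i=x_{i+1}-x_i$ and $y^\top\Omega y=\min\{\int(f'')^2:f(x_i)=y_i\text{ for all }i\}$. Then $y^\top\Omega y$ lies between $2$ and $6$ times
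$$\sum_{i=2}^{n-1}\frac1{h_{i-1}+h_i}\Big(\frac{y_{i+1}-y_i}{h_i}-\frac{y_i-y_{i-1}}{h_{i-1}}\Big)^2 .$$
This follows from the factorization of $\Omega$ in Green and Silverman (1994, Section 2.1), whose tridiagonal factor lies between $1/2$ and $3/2$ times its diagonal.

**(A5)** (DeVore and Lorentz, 1993.) A divided difference of order $s$, on points spanning an interval $I$ of length $h$, is at most $C_sh^{-1/2}\|f^{(s)}\|_{L^2(I)}$ in absolute value. By Remez's inequality, a cubic polynomial $P$ satisfies $|P|\ge c\sup_I|P|$ on at least half of any interval $I$, with $c$ absolute.
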